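\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\QMU}{\textit{qM$\mu$}}
\newcommand{\MAX}{\textit{Max}}
\newcommand{\MIN}{\textit{Min}}
\newcommand{\Koz}[1]{\|#1\|}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\lfp}{\mathop{\mathsf{lfp}}}
\newcommand{\gfp}{\mathop{\mathsf{gfp}}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Pay}{\mathit{Pay}}
\newcommand{\Maxs}{\overline{\sigma}}
\newcommand{\Mins}{\underline{\sigma}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Name}[1]{\textnormal{#1} ---\quad}

\begin{document}
\title{Games for the quantitative $\mu$-calculus with unbounded rewards,
intermediate fixed points and higher types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Games for the unbounded quantitative $\mu$-calculus}
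\maketitle

\begin{abstract}
McIver and Morgan proved that, over a finite state space, each formula of the
quantitative $\mu$-calculus \QMU\ denotes the value of a gambling game. Mio
extended this to infinite state spaces. Both theorems are confined to values in
$[0,1]$, to least and greatest fixed points, and to variables of ground type.

\medskip
We remove all three restrictions. The logical and operational interpretations
agree over arbitrary state spaces, with rewards in $[0,\infty]$, at all simple
types, and for arbitrarily nested \emph{intermediate} fixed points, which award
a prescribed payoff to infinite play. This settles McIver and Morgan's question
about such fixed points: the iteration they proposed fails, but another
definition gives the intended game. When expected value is replaced by other
monotone operations, the equivalence holds exactly if those operations are
continuous.

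\medskip
For ground formulae over finite systems we also show that optimal memoriless
strategies survive, with one unavoidable exception.
\end{abstract}

\section{Introduction}

A formula of Kozen's $\mu$-calculus \cite{Kozen} can be read in two ways. Its
fixed-point semantics supports calculation and proof, while Stirling's game
\cite{Stirling} explains what it asks of a system. Much of the usefulness of
the calculus comes from the agreement of the two.

McIver and Morgan \cite{MM} established the same agreement for the
\emph{quantitative} calculus \QMU\ over finite probabilistic systems: a formula
denotes the \emph{minimax} expected payoff of a game, and both players have
optimal memoriless strategies. Mio \cite{Mio} later proved the equality for
infinite systems, where optimal strategies need not exist.

\medskip
Three restrictions remain in those theorems.

The first is that values lie in $[0,1]$, which excludes expected running times
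and accumulated costs. One cannot simply replace $1$ by $\infty$. The formula
$(\nu X\cdot\frac12X)$ would then denote $\infty$, although its game halts
almost surely and pays nothing. Fischer, Gr\"adel and Kaiser \cite{FGK} proved
an equivalence over $[0,\infty]$, but for systems without probabilistic choice.

The second is that infinite play is worth either everything or nothing. McIver
and Morgan \cite[Sec.~7]{MM} proposed an operator $\fix_x$ under which it is
worth an intermediate amount $x$. They suggested the denotation
$\lim_n t^n(x)$, and left open whether this converges when $t$ involves
nondeterminism.

The third is that variables stand for expectations, never for functions of
them. Higher-order fixed points have an operational semantics in the Boolean
case \cite{VV,Bruse}; in the probabilistic case Mitani, Kobayashi and Tsukada
\cite{MKT} define them denotationally.

\medskip
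Our principal result, Thm.~\ref{main}, proves the equivalence with all three
restrictions removed at once, over an arbitrary state space. It rests on the
definition
\[
 \Fix_x\,t \;=\; \lfp Y\cdot\,\bigsqcup_{m\geq1}\,
   \gfp Z\cdot\, t\bigl(Y\sqcup(x\sqcap m\sqcap Z)\bigr),
\]
in which $x$ may depend on the state and may be unbounded or infinite. Formulae
built with this operator denote the \emph{minimax} of an ordinary expectation:
the total reward, plus the payoff for infinite play. The greatest fixed point
over $[0,\infty]$ is a different operator from $\Fix_\infty$. It obliges the
minimising player to avoid a set of paths \emph{surely}, rather than almost
surely. The theorem allows both operators in any combination.

Two further results complete the picture. Thm.~\ref{exact} determines exactly
which operations may replace expected value. Thm.~\ref{memoriless} extends the
finite-state theorem on memoriless strategies to unbounded rewards and
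intermediate fixed points.

\medskip
Secs.~\ref{language}--\ref{game} give the language and its two interpretations.
Sec.~\ref{example} contains examples, among them a negative answer to the
convergence question. The main proofs are in Sec.~\ref{proof}, with two
arguments deferred to the appendices.

\medskip
Throughout, $S$ is a non-empty set of any cardinality, and values lie in
$[0,\top]$. We take $\top=\infty$ unless we say otherwise, but everything up to
and including Thm.~\ref{exact} also holds for $\top=1$. An \emph{expectation} is
a function $S\to[0,\top]$, and a number stands also for the constant
expectation. We write $\sqcup,\sqcap$ for supremum and infimum, and $\lfp,\gfp$
for least and greatest fixed points. We use the Knaster--Tarski theorem in the
following form and its dual: if $G$ is a monotone map on a complete lattice and
$Y_\alpha=\bigsqcup_{\beta<\alpha}G(Y_\beta)$ for all ordinals $\alpha$, then
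$\lfp G=\bigsqcup_\alpha G(Y_\alpha)$.

\section{Probabilistic transition systems and the extended $\mu$-calculus}
\label{language}

Types are generated by $\tau::=o\mid\tau\to\tau$, and formulae by
\[
 \phi\;::=\;X\mid\CC(\phi_1,\ldots,\phi_n)\mid(\lambda X\cdot\phi)\mid
 \phi_1\,\phi_2\mid(\fix_xX\cdot\phi)\mid(\nu X\cdot\phi)~.
\]
Formulae are simply typed. A \emph{connective} $\CC$ takes $n\geq0$ arguments of
type $o$ and yields type $o$. A fixed-point formula has the same type as its
variable and its body. The subscript $x$ is any expectation, and $\mu$
abbreviates $\fix_0$. We call $\fix_x$ and $\nu$ \emph{binders}, and write $\eta$
for either. A formula is \emph{ground} if all its subformulae have type $o$.

The transition system is given by a \emph{valuation} $\VV$, which assigns to each
$n$-ary connective and each state a \emph{round}. This consists of
\begin{itemize}
\item a non-empty set of \emph{moves} $a$ for the player \MAX;
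\item for each $a$, a non-empty set of \emph{replies} $b$ for the player \MIN;
\item for each $a,b$, a countable, possibly empty, family of \emph{exits}
 $(j_i,s_i)_{i\in I}$ with $1\leq j_i\leq n$ and $s_i\in S$, and a monotone
 \emph{aggregator} $f\colon[0,\top]^I\to[0,\top]$.
\end{itemize}
Exit $(j,s')$ leads to argument $j$ at state $s'$. The aggregators of main
interest are the \emph{gambles}
\begin{equation}\label{gamble}
 f(y)\;=\;r+\sum_{i\in I}p_i\,y_i~,\qquad
 r\in[0,\infty],\quad p_i>0,\quad\sum_{i}p_i\leq1~.
\end{equation}
A gamble pays the reward $r$, takes exit $i$ with probability $p_i$, and halts
with the remaining probability.

Every connective of \QMU\ is given by rounds of gambles. A constant has no
exits. The operators $\sqcup$ and $\sqcap$ offer one player a choice between two
probability-one exits, and a conditional has a single exit determined by the
state. The modalities $\langle\mathsf K\rangle$ and $[\mathsf K]$ offer a choice
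of transitions, and $\{\mathsf k\}$ performs a single one.%
\footnote{In \cite{MM} the reward is paid only on halting, and is divided by the
probability of halting. The expected total is the same.}
The condition $r+\sum_ip_i\leq1$ of \cite{MM} is our case $\top=1$.

\begin{definition}\label{cont}\Name{Continuity}
An aggregator $f$ is \emph{continuous} if, for all non-empty sets
$H_i\subseteq[0,\top]$,
\[
 f\bigl((\sup H_i)_i\bigr)=\sup_{y\in\prod_iH_i}f(y)
 \quad\text{and}\quad
 f\bigl((\inf H_i)_i\bigr)=\inf_{y\in\prod_iH_i}f(y)~.
\]
\end{definition}

For finite $I$ this follows from continuity in the usual sense. Every function
$r+\sum_ip_iy_i$ with $0<p_i<\infty$ is continuous, whatever the sum of the
$p_i$. For the first equation, consider finite partial sums. For the second,
take $I\subseteq\{1,2,\ldots\}$ and choose
$y_i\leq\inf H_i+\varepsilon2^{-i}/p_i$.

\section{Denotational interpretation: fixed points with a prescribed payoff}
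\label{denot}

Let $D_o$ be the lattice of expectations, and $D_{\tau\to\tau'}$ the lattice of
monotone maps $D_\tau\to D_{\tau'}$. These are complete, with suprema and infima
taken pointwise. Every type has the form $\tau_1\to\cdots\to\tau_k\to o$, so we
can regard an expectation as the element of $D_\tau$ that ignores its $k$
arguments.

Each binder has a \emph{ladder} of expectations $x_1\leq x_2\leq\cdots$. For
$\fix_x$ it is $x_m=x\sqcap m$, and for $\nu$ it is $x_m=\top$. Given a ladder
and a monotone $t\colon D_\tau\to D_\tau$, put
\begin{equation}\label{fixdef}
 \Fix\,t\;=\;\lfp Y\cdot\,\bigsqcup_{m\geq1}\,
   \gfp Z\cdot\,t\bigl(Y\sqcup(x_m\sqcap Z)\bigr)~.
\end{equation}
We write $\Fix_x$ when the ladder is that of $\fix_x$.

The meaning $\Koz{\phi}_\VV$ of a formula of type $\tau$ is an element of
$D_\tau$. The valuation also supplies the values of free variables, and we omit
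it when it is clear. Variables, abstraction and application have their usual
meaning. The other clauses are
\begin{align*}
 \Koz{\CC(\phi_1,\ldots,\phi_n)}(s)
  &\;=\;\sup_a\,\inf_b\;f\Bigl(\bigl(\Koz{\phi_{j_i}}(s_i)\bigr)_{i\in I}\Bigr)~,\\
 \Koz{(\eta X\cdot\phi)}_\VV
  &\;=\;\Fix\,\bigl(d\mapsto\Koz{\phi}_{\VV[X\mapsto d]}\bigr)~.
\end{align*}
The first uses the round of $\CC$ at $s$, so that $f$ and the exits depend on
$a,b$. The second uses the ladder of $\eta$. Since $\Fix$ is monotone in $t$,
structural induction shows that meanings are well defined and monotone in the
free variables.

\begin{lemma}\label{isfix}\Name{$\Fix$ yields a fixed point}
Let $v=\Fix\,t$. Then $t(v)=v$, and
\begin{equation}\label{everym}
 v\;=\;\gfp Z\cdot\,t\bigl(v\sqcup(x_m\sqcap Z)\bigr)\qquad\text{for every }m.
\end{equation}
For the binder $\mu$ we have $v=\lfp t$, and for $\nu$ we have $v=\gfp t$.
\end{lemma}
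\begin{proof}
Let $v_m$ be the right-hand side of (\ref{everym}), so that $v=\bigsqcup_mv_m$.
As $v_m\leq v$, we have $v_m=t(v\sqcup(x_m\sqcap v_m))=t(v)$ for every $m$. Hence
$v=v_m=t(v)$. For $\mu$, (\ref{fixdef}) is literally $\lfp t$. For $\nu$,
(\ref{everym}) gives $v\geq\gfp t$, and $v$ is a fixed point. \qed
\end{proof}

For bounded $x$ the ladder is eventually constant, so $(\fix_xX\cdot\phi)$ of
type $o$ has the same meaning as
$(\mu Y\cdot(\nu Z\cdot\phi[Y\sqcup(x\sqcap Z)/X]))$. Thus the intermediate fixed
points sought in \cite{MM} turn out to be definable in \QMU\ itself. When
$\top=1$ the binders $\nu$ and $\fix_1$ have the same ladder, and we then always
read $\nu$ as $\fix_1$.

\section{Operational interpretation: Stirling's game with rewards and threads}
\label{game}

A \emph{position} is a pair $(\phi,s)$ of a closed formula of type $o$ and a
state. Writing $\bar\chi$ for a possibly empty list of arguments, we see that
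$\phi$ has exactly one of three forms.
\begin{enumerate}
\item If $\phi$ is $\CC(\phi_1,\ldots,\phi_n)$, the round of $\CC$ at $s$ is
 played. \MAX\ moves, \MIN\ replies, and the possible next positions are
 $(\phi_{j_i},s_i)$ for $i\in I$.
\item If $\phi$ is $(\lambda X\cdot\psi)\,\chi\,\bar\chi$, the next position is
 $(\psi[\chi/X]\,\bar\chi,\;s)$.
\item If $\phi$ is $(\eta X\cdot\psi)\,\bar\chi$, the next position is
 $(\psi[(\eta X\cdot\psi)/X]\,\bar\chi,\;s)$. This step is an \emph{unfolding} of
 the displayed binder.
\end{enumerate}

To identify the recursion responsible for an infinite path, we let binders carry
\emph{colours}. Initially none is coloured. If step $n$ is an unfolding, the
outermost binder of each substituted copy of $(\eta X\cdot\psi)$ receives the
colour $n$, in place of any colour it had. All other binders keep their colours
when they are copied. An unfolding is a \emph{child} of step $n$ if the binder it
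unfolds has colour $n$.

A \emph{thread} of a path is an infinite sequence $n_0<n_1<\cdots$ of unfoldings,
each a child of the one before. They all unfold copies of one binder of the
original formula, which we call the binder of the thread. For ground formulae it
is, as usual, the outermost binder unfolded infinitely often.

\begin{lemma}\label{threads}\Name{One thread}
Every infinite path has a thread, and any two of its threads differ in only
finitely many steps.
\end{lemma}
\begin{proof}
See App.~\ref{appthreads}. \qed
\end{proof}

A strategy $\Maxs$ for \MAX\ selects his move as a function of the whole history.
A strategy $\Mins$ for \MIN\ selects her reply as a function of the history and
his move. Together with an initial position they determine a countable tree
$T(\Maxs,\Mins)$. Each node $h$ carries a position, with state $s_h$, and an
aggregator $f_h$ whose arguments are indexed by the successors $hi$ of $h$. At
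steps of the second and third kinds $f_h$ is the identity.

Suppose now that all aggregators are gambles. Then the tree defines a probability
measure on its paths, each of which either halts or is infinite. Let $R(\pi)$ be
the sum of the rewards along the path $\pi$.

\begin{definition}\label{payoff}\Name{Payoff of a tree}
A \emph{$\nu$-path} is an infinite path whose thread has binder $\nu$. If $\pi$
halts, put $\Val(\pi)=0$. If $\pi=h_0h_1\cdots$ has a thread $(n_k)$ with binder
$\fix_x$, put
\[
 \Val(\pi)\;=\;\liminf_{k\to\infty}\;x\bigl(s_{h_{n_k}}\bigr)~.
\]
The \emph{payoff} of the tree $T$ is
\[
 \Pay(T)\;=\;\begin{cases}
  \infty & \text{if $T$ has a $\nu$-path,}\\
  \EE[R+\Val] & \text{otherwise.}
 \end{cases}
\]
\end{definition}

For constant $x$, a path with a $\fix_x$-thread is simply worth $x$. The first
case never arises for $\nu$-free formulae, nor for $\top=1$. For $\top=1$ and
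ground formulae using only $\mu$ and $\nu$, we recover the games of \cite{MM,Mio}.

\begin{lemma}\Name{Well-definedness of Def.~\ref{payoff}}
In a tree without $\nu$-paths, $\Val$ is a well-defined Borel function.
\end{lemma}
\begin{proof}
By Lem.~\ref{threads} it is defined everywhere and does not depend on the thread
chosen. The paths form a Polish space, and ``$(n_k)$ is a thread of $\pi$'' is a
Borel relation. So for each $c$ both $\{\Val>c\}$ and its complement are
projections of Borel sets. By Souslin's theorem \cite[14.11]{Kechris}, such a set
is Borel. \qed
\end{proof}

\section{Worked example: repairing a machine}
\label{example}

\subsection{The game and its value}\label{repair}

An engineer, \MIN, looks after a broken machine. Each day she may wait, at no
cost, or pay $1$ for an attempt at repair that succeeds with probability $1/2$.
One state suffices, and a day is described by
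\[
 \psi\;=\;X\sqcap(1+\tfrac12X)~.
\]
The fixed points of $\psi$ are the numbers in $[0,2]$, together with $\infty$.

Suppose that she is fined $x$ if the machine is never repaired. Giving up after
$n$ attempts costs $2(1-2^{-n})+2^{-n}x$, and persisting costs $2$. The best she
can do is therefore $x\sqcap2$. This is also the meaning of
$(\fix_xX\cdot\psi)$, because the function of $Y$ in (\ref{fixdef}) sends both
$0$ and $x\sqcap2$ to $x\sqcap2$. In particular $\fix_\infty$ gives $2$, the cost
of an almost-sure repair. By contrast $(\nu X\cdot\psi)$ denotes $\infty$, since
no strategy makes the repair certain.

Now let her also be able to buy a new machine for $10$. The formula
\begin{equation}\label{replace}
 (\nu X\cdot\,10\sqcap X\sqcap(1+\tfrac12X))
\end{equation}
denotes $2$. She approaches this value by buying after $n$ failures, at expected
cost $2+8\cdot2^{-n}$. Every memoriless strategy has payoff $10$ or $\infty$.

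\subsection{Why iteration does not give the value}\label{iteration}

Take four states $a,b,c,d$, write expectations as quadruples, and let
\[
 t(e)\;=\;\bigl(\,e(b),\;\;e(a)\sqcup e(c),\;\;\tfrac12+\tfrac12e(d),\;\;0\,\bigr)~.
\]
This is denoted by a formula $\{\mathsf k_1\}X\sqcup\{\mathsf k_2\}X$ of the
original \QMU, with only angelic choice. From the constant $x=\frac12$, its
iterates are
\[
 (\tfrac12,\tfrac12,\tfrac34,0),\quad(\tfrac12,\tfrac34,\tfrac12,0),\quad
 (\tfrac34,\tfrac12,\tfrac12,0),\quad(\tfrac12,\tfrac34,\tfrac12,0),\quad\ldots
\]
So $t^n(x)$ does not converge, which answers the question in \cite{MM}.

Convergence would not be enough either. If the second component is changed to
$e(b)\sqcup e(c)$, the iterates converge to $(\frac34,\frac34,\frac12,0)$. Yet in
both games every strategy from $b$ earns exactly $\frac12$, whether it goes to
$c$ or loops for ever. In both cases (\ref{fixdef}) gives the correct value
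$(\frac12,\frac12,\frac12,0)$.

\subsection{Other games}\label{other}

The supremum in (\ref{fixdef}) cannot be moved outside the least fixed point. Let
$d$ be a state that loops. At a state $s$ let \MIN\ choose $n$, after which play
goes to $d$ with probability $2^{-n}$ and otherwise halts. Then $\Fix_m$ gives
$0$ at $s$ for every finite $m$. But $\Fix_\infty$ gives $\infty$, as does the
game.

Higher types change the order in which decisions and gambles occur. Consider
this formula, taken from \cite{MKT}:
\begin{equation}\label{commit}
 (\mu F\cdot\lambda X\cdot\,X\sqcup F(\{\mathsf k\}X))\;\mathsf A~.
\end{equation}
Its game makes \MAX\ decide how many $\mathsf k$-steps will be taken before he
sees the outcome of any of them.

\section{Proof of equivalence}
\label{proof}

We connect the two interpretations by labelling game trees with numbers. First we
derive strategies and labellings from the denotation. Then we show that the
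labellings bound the payoff.

\subsection{Certificates from the denotational interpretation}

\begin{definition}\Name{Certificates}
Let $T$ be a game tree with arbitrary aggregators. A labelling $u$ of its nodes
in $[0,\top]$ is a \emph{lower certificate} if
\begin{description}
\item[\textnormal{(L1)}] $u(h)\leq f_h\bigl((u(hi))_i\bigr)$ at every node $h$;
 and
\item[\textnormal{(L2)}] for every thread of every path, with ladder $(x_m)$,
 there is an $m$ such that $u(h)\leq x_m(s_h)$ at all but finitely many nodes $h$
 of the thread.
\end{description}
A labelling $w$ is an \emph{upper certificate} if
\begin{description}
\item[\textnormal{(U1)}] $w(h)\geq f_h\bigl((w(hi))_i\bigr)$ at every node $h$;
 and
\item[\textnormal{(U2)}] for every thread of every path, with ladder $(x_m)$, and
 for every $m$, we have $w(h)\geq x_m(s_h)$ at infinitely many nodes $h$ of the
 thread.
\end{description}
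The \emph{value} of a certificate is its label at the root.
\end{definition}

These conditions concern \emph{all} paths, including those in null sets. That is
what will allow us to dispense with boundedness.

Write $c<_0d$ for ``$c<d$ or $c=0$'', and $c>_\top d$ for ``$c>d$ or
$c=\top$''.

\begin{lemma}\label{key}\Name{Strategies with certificates}
Suppose that all aggregators are continuous, and let play start at $(\phi,s)$.
\begin{enumerate}
\item If $c<_0\Koz{\phi}(s)$, there is a $\Maxs$ such that every tree
 $T(\Maxs,\Mins)$ has a lower certificate of value $c$.
\item If $c>_\top\Koz{\phi}(s)$, there is a $\Mins$ such that every tree
 $T(\Maxs,\Mins)$ has an upper certificate of value $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
At each unfolding the player will choose an \emph{annotation} $(\alpha,m)$,
consisting of an ordinal and a positive integer. A binder of colour $n$ carries
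the annotation chosen at step $n$, and an uncoloured binder carries none. An
annotated binder is interpreted by an operator $M_{\alpha,m}$ in place of $\Fix$.
These operators, defined below, are monotone in $t$. Hence annotated formulae
have meanings, and the usual substitution lemma holds for them. In particular,
steps of the second kind preserve meaning.

At an unfolding $((\eta X\cdot\psi)\,\chi_1\cdots\chi_k,\;s')$ we use the
following notation. The function of $X$ denoted by the annotated body $\psi$ is
$t$. For $d$ of the type of $X$, we put
$d^\ast=d(\Koz{\chi_1})\cdots(\Koz{\chi_k})(s')$, again using the annotated
formulae. The map $d\mapsto d^\ast$ preserves all suprema and infima, and
$x_m^\ast=x_m(s')$. If the annotation $(\beta,m')$ is chosen, the next position
has meaning
\begin{equation}\label{next}
 t\bigl(M_{\beta,m'}(t)\bigr)^\ast.
\end{equation}

\paragraph{Part 1.}
Suppressing the argument $t$, define by recursion on $\alpha$
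\begin{align*}
 Y_\alpha&=\bigsqcup_{\beta<\alpha,\;m\geq1}N_{\beta,m}~,\\
 N_{\alpha,m}&=\gfp Z\cdot\,t\bigl(Y_\alpha\sqcup(x_m\sqcap Z)\bigr)~,\\
 M_{\alpha,m}&=Y_\alpha\sqcup(x_m\sqcap N_{\alpha,m})~.
\end{align*}
Then $N_{\alpha,m}=t(M_{\alpha,m})$ and
$\Fix\,t=\bigsqcup_{\alpha,m}N_{\alpha,m}$.

\MAX\ keeps a number $u$, initially $c$. If it ever becomes $0$, he keeps it at
$0$ and plays arbitrarily. While $u>0$, he maintains that $u$ is strictly below
the meaning of the current annotated position.

At a round he can therefore choose a move $a$ such that, whatever the reply $b$,
we have $u<f(y)$, where $y_i$ is the meaning of the annotated position at exit
$i$. Apply Def.~\ref{cont} to the sets $H_i=\{z\mid z<_0y_i\}$. This gives
numbers $u_i<_0y_i$ with $u\leq f((u_i)_i)$, and he adopts $u_i$ at exit $i$. At
all other steps $u$ is unchanged. So (L1) holds.

At an unfolding he chooses the annotation as follows.
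\begin{itemize}
\item[(a)] If the binder has no annotation, then $u<(\Fix\,t)^\ast$. He takes
 $(\beta,m')$ with $u<N_{\beta,m'}^\ast$.
\item[(b)] If it has annotation $(\alpha,m)$ and $u<Y_\alpha^\ast$, he takes
 $(\beta,m')$ with $\beta<\alpha$ and $u<N_{\beta,m'}^\ast$.
\item[(c)] Otherwise $u<M_{\alpha,m}^\ast$ forces $u<x_m(s')$ and
 $u<N_{\alpha,m}^\ast$. He takes $(\alpha,m)$ again.
\end{itemize}
In each case (\ref{next}) exceeds $u$, so the invariant is preserved.

If $u$ reaches $0$ on a path, (L2) is trivial there. Otherwise, along any thread,
case (b) occurs only finitely often because it lowers the ordinal. So from some
point on only (c) occurs, with a fixed $m$. This is (L2).

\paragraph{Part 2.}
Put $v=\Fix\,t$, and this time define
\[
 Z_{\alpha,m}=\inf_{\beta<\alpha}t(M_{\beta,m})~,\qquad
 M_{\alpha,m}=v\sqcup(x_m\sqcap Z_{\alpha,m})~.
\]
By (\ref{everym}) we have $v=\inf_\beta t(M_{\beta,m})$ for \emph{every} $m$.

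\MIN\ keeps a number $w$, initially $c$. If it becomes $\top$, she keeps it there
and plays arbitrarily. Until then she maintains that $w$ is strictly above the
meaning of the current annotated position. At a round she answers any move with a
reply for which $w>f(y)$. Continuity then gives $w_i>_\top y_i$ with
$w\geq f((w_i)_i)$. At other steps $w$ is unchanged. So (U1) holds.

At an unfolding we have $w>v^\ast$, since $M_{\alpha,m}\geq v$. She chooses an
annotation $(\beta,m')$ for which (\ref{next}) is below $w$, as follows.
\begin{itemize}
\item[(a)] If the binder has no annotation, she takes $m'=1$ and a suitable
 $\beta$.
\item[(b)] If it has annotation $(\alpha,m)$ and $w>x_m(s')$, she takes $m'=m+1$
 and a suitable $\beta$.
\item[(c)] Otherwise $w>M_{\alpha,m}^\ast$ forces $w>Z_{\alpha,m}^\ast$. She takes
 $m'=m$ and a suitable $\beta<\alpha$.
\end{itemize}
If $w$ reaches $\top$ on a path, (U2) is trivial there. Otherwise no thread can
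end in an infinite run of case (c). So along each thread case (b) occurs
infinitely often, with $m$ tending to infinity. As the ladder is increasing, (U2)
follows. \qed
\end{proof}

\subsection{Certificates in the operational interpretation}

An upper certificate gives a non-negative supermartingale, which is easily
handled. A lower certificate gives a submartingale, and an unbounded submartingale
can lose mass in the limit, as the doubling strategy in a fair casino shows. We
shall see that (L2) prevents this.

\begin{lemma}\label{sound}\Name{Certificates bound the payoff}
In a tree $T$ of gambles, every lower certificate has value at most $\Pay(T)$,
and every upper certificate has value at least $\Pay(T)$.
\end{lemma}
\begin{proof}
Let $w$ be an upper certificate, whose value we may assume to be finite. All
edges have positive probability, so by (U1) every label is finite. By (U2) there
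is then no $\nu$-path.

Let $R_n$ be the reward collected before step $n$. Let $W_n$ be the label at step
$n$, or $0$ if play has halted. By (U1), $R_n+W_n$ is a non-negative
supermartingale, so it converges almost surely to a finite limit. Since $R_n$
increases to $R$, the labels $W_n$ converge almost surely to some $W$. On an
infinite path where they converge, (U2) gives $W\geq\Val\sqcap m$ for every $m$.
So $W\geq\Val$ almost surely, and Fatou's lemma yields
$W_0\geq\EE[R+W]\geq\Pay(T)$.

\medskip
Now let $u$ be a lower certificate. We may assume that $T$ has no $\nu$-path.
Define $\ell(\pi)=\liminf_nu(h_n)$ on infinite paths $\pi=h_0h_1\cdots$, and
$\ell(\pi)=0$ on halting paths. By (L2),
\[
 \ell(\pi)\leq\Val(\pi)\quad\text{and}\quad\ell(\pi)<\infty
 \qquad\text{for every path }\pi.
\]

Fix $\varepsilon>0$. Borel probability measures on metric spaces are outer
regular \cite[17.10]{Kechris}. So for each integer $k\geq0$ there is an open set
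$O_k\supseteq\{\ell\geq k\varepsilon\}$ with
$\PP(O_k)\leq\PP(\ell\geq k\varepsilon)+2^{-k}$. Put
\[
 g=\varepsilon\sum_{k\geq0}\mathbf 1_{O_k}~,\qquad\text{so that}\qquad
 \EE[g]\leq\EE[\ell]+3\varepsilon~.
\]

Call a node $h$ \emph{covered} if $g\geq u(h)$ on all paths through $h$. We claim
that every infinite path $\pi$ has a covered node. Let
$K=\lfloor\ell(\pi)/\varepsilon\rfloor$, which is finite. The open set
$O_0\cap\cdots\cap O_K$ contains $\pi$, so it contains all paths through $h_n$
once $n$ is large. On those paths $g\geq(K+1)\varepsilon$. Since
$(K+1)\varepsilon>\ell(\pi)$, we have $u(h_n)<(K+1)\varepsilon$ for infinitely
many $n$. This proves the claim.

Let $e(h)$ be the conditional expectation, given that $h$ is reached, of $g$ plus
the reward collected from $h$ onwards. Then $e(h)\geq f_h((e(hi))_i)$ everywhere,
and $e(h)\geq u(h)$ at covered nodes. By (L1) and monotonicity, a node with $u>e$
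has a successor with $u>e$. So if $u>e$ held at the root, there would be an
infinite path with no covered node. Hence the value of $u$ is at most
$\EE[R+g]\leq\Pay(T)+3\varepsilon$, and $\varepsilon$ was arbitrary. \qed
\end{proof}

\subsection{Equivalence of the interpretations}

\begin{theorem}\label{main}\Name{Value of the extended Stirling game}
Let $S$ be any state space, and $\VV$ any valuation whose aggregators are
gambles. Let $\phi$ be any closed formula of type $o$, with binders $\fix_x$ and
$\nu$ at any types and in any nesting. Then for play from $(\phi,s)$ we have
\begin{equation}\label{value}
 \sup_{\Maxs}\,\inf_{\Mins}\;\Pay\bigl(T(\Maxs,\Mins)\bigr)
 \;=\;\Koz{\phi}_\VV(s)\;=\;
 \inf_{\Mins}\,\sup_{\Maxs}\;\Pay\bigl(T(\Maxs,\Mins)\bigr)~.
\end{equation}
\end{theorem}
\begin{proof}
By Lems.~\ref{key} and \ref{sound}, the left-hand side is at least every
$c<_0\Koz{\phi}(s)$, and the right-hand side is at most every
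$c>_\top\Koz{\phi}(s)$. The left-hand side never exceeds the right-hand side.
\qed
\end{proof}

\subsection{The exact scope of the equivalence}

Probability was used only in Lem.~\ref{sound}. We can therefore define a payoff
for other aggregators by approximation from below and above, as one defines an
integral.

\begin{lemma}\label{nogap}\Name{Lower and upper payoffs agree}
In a game tree $T$ with continuous aggregators, the supremum of the values of
lower certificates equals the infimum of the values of upper certificates.
\end{lemma}
\begin{proof}
Suppose that a lower certificate $u$ exceeds an upper certificate $w$ at the
root. By (L1), (U1) and monotonicity there is an infinite path along which $u>w$.
It has a thread, by Lem.~\ref{threads}. Then (L2) and (U2) give a node $h$ of that
thread and an $m$ with $u(h)\leq x_m(s_h)\leq w(h)$, a contradiction. So the
supremum is at most the infimum.

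For the converse we regard $T$ as a transition system. Its states are the root
and the successors of rounds. From such a node $h$ the tree does not branch
before the next round, if there is one. At state $h$, interpret the connective of
that round by the aggregator and the successors that it has in $T$, with no
choice for either player. Interpret all other connectives there as the constant
$0$. Replace each subscript $x$ by $h\mapsto x(s_h)$. The resulting game has just
one tree, and that tree has the same certificates as $T$. By Lem.~\ref{key}, the
supremum is at least the new denotation at the root, and the infimum is at most
that denotation. \qed
\end{proof}

For a tree with arbitrary aggregators, let $\Pay(T)$ be the supremum of the
values of its lower certificates. By Lems.~\ref{sound} and \ref{nogap}, this
agrees with Def.~\ref{payoff} for gambles. On a tree of finite depth it is the
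number obtained by evaluating the aggregators from the leaves upwards.

\begin{theorem}\label{exact}\Name{Continuity is necessary and sufficient}
Let $\mathcal F$ be a class of aggregators containing the constants. Then
(\ref{value}) holds for all state spaces, formulae and valuations with
aggregators in $\mathcal F$ if and only if every member of $\mathcal F$ is
continuous.
\end{theorem}
\begin{proof}
Sufficiency follows as for Thm.~\ref{main}, with Lem.~\ref{nogap} in place of
Lem.~\ref{sound}.

For necessity, suppose that $f\in\mathcal F$ violates the first equation of
Def.~\ref{cont} for some sets $H_i$. Consider the formula $\CC(\mathsf B)$. At a
state $s$ let $\CC$ apply $f$, with exits to distinct states $s_i$. At $s_i$ let
the nullary connective $\mathsf B$ offer \MAX\ a choice of the constants in
$H_i$. The denotation at $s$ is $f((\sup H_i)_i)$. The game has value
$\sup\{f(y)\mid y\in\prod_iH_i\}$, which is different. If the second equation
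fails, give the choice to \MIN. \qed
\end{proof}

For $\top=1$ the theorem applies to products and truncated sums, as used in
\cite{MioProd,MS}. It also applies to the whole higher-order logic of \cite{MKT}.
There the threshold ``$y>r$'' is the round in which \MAX\ picks $n$ and the
aggregator is $\min(1,n(y-r)^+)$. The threshold ``$y\geq r$'' is the round in
which \MIN\ picks $n$ and the aggregator is $\max(0,1-n(r-y)^+)$.

For $\top=\infty$ it combines probabilistic choice with the unrestricted discount
factors of \cite{FGK}, and the payoff is again explicit.

\begin{corollary}\label{weights}\Name{Arbitrary weights}
Allow any weights $0<p_i<\infty$ in (\ref{gamble}), and let the binders be $\mu$
and $\nu$. Then (\ref{value}) holds. Here $\Pay(T)=\infty$ if $T$ has a
$\nu$-path. Otherwise $\Pay(T)$ is the sum, over all nodes, of the reward at the
node times the product of the weights leading to it.
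\end{corollary}
\begin{proof}
By Thm.~\ref{exact} and Lem.~\ref{nogap} it suffices to find the least value of
an upper certificate. If there is a $\nu$-path, each upper certificate is
infinite somewhere, and hence at the root. Otherwise label each node by the stated
sum for its subtree. This is an upper certificate, because (U2) is vacuous for
$\mu$. By (U1), every upper certificate dominates all finite-depth partial sums,
so this one is least. \qed
\end{proof}

\subsection{Memoriless strategies for finite state spaces}

A strategy is \emph{memoriless} if its choice depends only on the state and on
the occurrence of the connective in the original formula. \MIN\ may of course
also use the move that she is answering.

\begin{theorem}\label{memoriless}\Name{Memoriless strategies}
Let $S$ be finite, let $\phi$ be closed and ground, and let all rounds consist of
gambles, with finitely many moves and replies. Then \MAX\ has a memoriless
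strategy that achieves $\Koz{\phi}(s)$ from every state $s$, against all
strategies of \MIN. So has \MIN, against all strategies of \MAX, if every binder
has the form $\fix_x$ with $x\colon S\to[0,\infty]$.
\end{theorem}
\begin{proof}
See App.~\ref{appmem}. \qed
\end{proof}

This contains the result of \cite{MM}, whose $\nu$ is our $\fix_1$. None of its
hypotheses can be dropped:
\begin{itemize}
\item Formula (\ref{replace}) shows that $\nu$ must be excluded for \MIN.
\item The non-ground formula (\ref{commit}), with $\mathsf A=0$ and
 $\{\mathsf k\}X=\frac12+\frac12X$, has value $1$, which no strategy attains.
\item With a weight above one, $(\mu X\cdot1\sqcup2X)$ has value $\infty$, which
 no strategy attains.
\item With infinitely many moves, or infinitely many states visited in turn under
 a $\mu$, \MAX\ can be offered the payoffs $1-1/n$ without being offered $1$.
\end{itemize}

\section{Conclusion}

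The agreement between the two interpretations of \QMU\ does not depend on bounded
values, on extremal fixed points or on ground types. It depends on the continuity
of the operations that are left after the players have chosen, and
Thm.~\ref{exact} shows that this condition is exact. Over $[0,\infty]$ the old
greatest fixed point has two successors: $\fix_\infty$ expresses an almost-sure
obligation, and $\nu$ a sure one.

Two restrictions remain. We have treated only discrete distributions, as do
\cite{MM,Mio}. We have also kept rewards non-negative, and this cannot simply be
abandoned. Suppose that a fair coin decides whether \MAX\ names a natural number
and receives it, or \MIN\ names one and \MAX\ pays it. That game has
\emph{maximin} $-\infty$ and \emph{minimax} $+\infty$.

\section{Related work}

The closest results are those of McIver and Morgan \cite{MM}, Mio \cite{Mio}, and
Fischer, Gr\"adel and Kaiser \cite{FGK}. The equivalence theorems of the first
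two are the case of Thm.~\ref{main} with $\top=1$, ground formulae and binders
$\mu,\nu$. That of the third is the ground case of Cor.~\ref{weights} in which each
aggregator is a constant or a multiplication by a single weight. Mio
\cite{MioProd} also gave tree games for the bounded ground calculus with
independent products.

Games in which infinite play has intermediate values are known as \emph{priority
games}. Gimbert and Zielonka \cite{GZ} obtained memoriless strategies for finite
turn-based ones. Karelovi\'c and Zielonka \cite{KZ} expressed the values of finite
concurrent ones by nested ``nearest'' fixed points of bounded non-expansive maps.
These cover, in substance, the bounded finite-state ground case of our results on
$\fix_x$. A single limsup payoff on a countable state space was treated by
transfinite iteration by Maitra and Sudderth \cite{MaS}, whose operator is a
precursor of (\ref{fixdef}). Combinations of sure and probabilistic requirements
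have been studied in finite games \cite{BFRR,CP}; here such a combination is
forced by the meaning of $\nu$.

Higher-order fixed-point logic is due to Viswanathan and Viswanathan \cite{VV}.
The rule of the outermost variable fails for it \cite{ALS}, and Bruse
\cite{Bruse} gave a correct Boolean game. Our threads are a form of the call
sequences of Kobayashi, Tsukada and Watanabe \cite{KTW}. We claim no novelty for
Lem.~\ref{threads}, and prove it only to cover our syntax.

Several of the proof ideas have earlier sources. Ordinal annotations go back to
the signatures of Streett and Emerson \cite{SE}. Passing a numerical claim down
the game tree is the device of Martin \cite{Martin}, and occurs in lattice form
in the fixpoint games of Baldan \textit{et al.}\ \cite{BKMP}. In those games the
claims are moves, whereas here they are only a player's private bookkeeping. The
relation $<_0$ is the one that \cite{MM} takes from Everett \cite{Everett}. Upper
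certificates resemble the supermartingales of Shafer and Vovk \cite{SV}. The
function $g$ in Lem.~\ref{sound} is the classical Vitali--Carath\'eodory majorant,
and App.~\ref{appmem} uses the familiar method of vanishing discounts.

\appendix

\section{Proof of Lem.~\ref{threads} from Sec.~\ref{game}}
\label{appthreads}

\paragraph{Existence.}
Suppose that an infinite path has no thread. Then its unfoldings can be given
ordinal ranks so that each child has smaller rank than its parent. Mark each
binder of colour $n$ with the rank of step $n$. Mark each uncoloured binder with
one ordinal exceeding all the ranks. The path becomes an infinite sequence of
rewriting steps on closed marked formulae of type $o$, of the forms
\begin{align*}
 \CC(\phi_1,\ldots,\phi_n)&\;\longrightarrow\;\phi_j~,\\
 (\lambda X\cdot\psi)\,\chi\,\bar\chi&\;\longrightarrow\;\psi[\chi/X]\,\bar\chi~,\\
 (\eta^\alpha X\cdot\psi)\,\bar\chi&\;\longrightarrow\;
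   \psi[(\eta^\beta X\cdot\psi)/X]\,\bar\chi\qquad(\beta<\alpha).
\end{align*}
We show by Tait's method \cite{Tait} that there is no such sequence.

Call a closed marked formula of type $o$ \emph{good} if no infinite sequence
starts from it. This holds if all its immediate reducts are good. Call a closed
formula $\phi$ of type $\tau_1\to\cdots\to\tau_k\to o$ good if $\phi\,\bar\chi$ is
good for all lists of $k$ good arguments. We claim that $\phi\theta$ is good for
every marked formula $\phi$ and every substitution $\theta$ of good formulae for
its free variables.

The proof is by induction on $\phi$. Variables, applications and connectives are
immediate. For an abstraction, the only reduct of
$(\lambda X\cdot\psi\theta)\,\chi\,\bar\chi$ is $\psi\theta[\chi/X]\,\bar\chi$,
which is good by the hypothesis for $\psi$. For a binder, we show that
$(\eta^\alpha X\cdot\psi\theta)$ is good for all $\alpha$, by a further induction
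on $\alpha$. When it is applied to good arguments, its reducts are
$\psi\theta[(\eta^\beta X\cdot\psi\theta)/X]\,\bar\chi$ with $\beta<\alpha$. These
are good by the hypotheses for $\beta$ and for $\psi$. This proves the claim, and
so a thread exists.

\paragraph{Uniqueness.}
We use Lem.~\ref{key}, whose proof did not rely on the present lemma. An unfolding
has at most one parent, so two threads with infinitely many steps in common
eventually coincide. It therefore suffices to rule out two disjoint threads $P,Q$
on one path.

Take a new unary connective $\mathsf{Tick}$. Throughout the formula replace each
$(\eta X\cdot\psi)$ of type $\tau_1\to\cdots\to\tau_k\to o$ by
\[
 (\eta X\cdot\lambda Y_1\cdots\lambda Y_k\cdot\mathsf{Tick}(\psi\,Y_1\cdots Y_k))~,
\]
with fresh $Y_i$. The path is reproduced, with the same threads, except that each
unfolding is now followed by $k$ steps of the second kind and a
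$\mathsf{Tick}$-round.

Number the rounds of this path from $0$, and take $\mathbb N$ as a new state
space. At state $n$, let the connective of round $n$ pass, with probability one
and no reward, to state $n+1$ and to the argument that the path selects. Interpret
all other connectives at state $n$ as $0$. Distinct unfoldings now occur at
distinct states. Let $x$ be $1$ at the states of the unfoldings in $P$, and $0$
elsewhere. Change every binder to $\fix_x$.

The game from state $0$ has a single tree, which is a single path with identity
aggregators. So lower certificates never decrease along it, and upper certificates
never increase. If the denotation at $0$ exceeds $1/3$, Lem.~\ref{key} gives a
lower certificate of value $1/3$, which violates (L2) on $Q$. Otherwise it gives
an upper certificate of value $2/3$, which violates (U2) on $P$. \qed

\section{Memoriless strategies for unbounded rewards}
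\label{appmem}

We work under the hypotheses of Thm.~\ref{memoriless}, with $\top=\infty$. After
renaming, each connective occurs only once in the formula. There are finitely many
memoriless strategies. For such a strategy $\sigma$, of either player, a
superscript $\sigma$ indicates that the player's choices have been restricted to
those of $\sigma$. By Thm.~\ref{main}, $\Koz{\phi}^\sigma$ is exactly what
$\sigma$ guarantees against all strategies of the opponent.

Call a monotone function $g$ of one or more expectations \emph{non-expansive} if
$g(e+c)\leq g(e)+c$ for every real $c\geq0$, where $c$ is added to all arguments.

\begin{lemma}\label{nonexp}\Name{Non-expansiveness}
Least and greatest fixed points in one argument preserve non-expansiveness in the
others. Hence ground formulae denote non-expansive functions of their free
variables.
\end{lemma}
\begin{proof}
Let $g(e,Z)$ be non-expansive. If $z=\lfp g(e,\cdot)$, then $g(e+c,z+c)\leq z+c$,
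so $\lfp g(e+c,\cdot)\leq z+c$. If $z=\gfp g(e+c,\cdot)$, put $z'=(z-c)\sqcup0$.
Then $z\leq g(e+c,z'+c)\leq g(e,z')+c$. So $z'\leq g(e,z')$, and hence
$z\leq z'+c\leq\gfp g(e,\cdot)+c$. Gambles are non-expansive, and suprema, infima
and composition preserve the property. \qed
\end{proof}

The theorem is the closed case of the next lemma. When we speak of games for an
open formula, its free variables are treated as constants.

\begin{lemma}\Name{Fixed strategies suffice}
For every ground $\phi$ and all values of its free variables, \MAX\ has a
memoriless $\sigma$ with $\Koz{\phi}^\sigma=\Koz{\phi}$. If $\phi$ is $\nu$-free,
so has \MIN.
\end{lemma}
\begin{proof}
We use induction on $\phi$. Variables are trivial. For
$\CC(\phi_1,\ldots,\phi_n)$, combine the strategies for the arguments, which
concern disjoint sets of connectives, with a best move or reply in each of the
finitely many cases.

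Let $\phi=(\eta X\cdot\psi)$, and let $t$ be the function denoted by $\psi$. Put
\[
 G_m(Y)=\gfp Z\cdot\,t\bigl(Y\sqcup(x_m\sqcap Z)\bigr)~,\qquad
 G=\bigsqcup_mG_m~,
\]
so that $\Koz{\phi}=\lfp G$. These maps and their restricted versions are
non-expansive by Lem.~\ref{nonexp}. Say that one of them, $g$, is \emph{attained}
if for each $e$ the player has a memoriless $\sigma$ with $g^\sigma(e)=g(e)$. By
induction, $t$ is attained.

\paragraph{Step 1: each $G_m$ is attained.}
Fix $Y$. For \MAX, put $z=G_m(Y)$ and choose $\sigma$ attaining $t$ at
$Y\sqcup(x_m\sqcap z)$. Then $z$ is also a fixed point of the restricted map, so
$z\leq G_m^\sigma(Y)\leq G_m(Y)$.

For \MIN\ we have $x_m\leq m$. Let $q(Z)=x_m\sqcap t(Y\sqcup Z)$. The identity
$\gfp(g\circ g')=g(\gfp(g'\circ g))$ gives $G_m(Y)=t(Y\sqcup\gfp q)$. For $N\geq2$
the map
\[
 q_N(Z)\;=\;m/N+(1-1/N)\,q(Z)
\]
is a monotone contraction of $[0,m]^S$. Let $z_N$ be its fixed point. As
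$q\leq q_{N+1}\leq q_N$, the $z_N$ decrease and stay above $\gfp q$. Their limit
$z$ is a fixed point of $q$ by continuity, so $z=\gfp q$.

Some one $\sigma$ attains $t$ at $Y\sqcup z_N$ for infinitely many $N$. For those
$N$, $z_N$ is also the fixed point of $q_N^\sigma$. Hence $\gfp q^\sigma=z$.
Passing to the limit, by non-expansiveness, gives
$t^\sigma(Y\sqcup z)=t(Y\sqcup z)$. So $G_m^\sigma(Y)=G_m(Y)$.

\paragraph{Step 2: $G$ is attained.}
Given $Y$, some one $\sigma$ attains $G_m$ at $Y$ for infinitely many $m$. Both
$G_m(Y)$ and $G_m^\sigma(Y)$ increase with $m$, so $G^\sigma(Y)=G(Y)$.

\paragraph{Step 3: the least fixed point, for \MIN.}
Choose $\sigma$ attaining $G$ at $\lfp G$. Then $\lfp G$ is a fixed point of
$G^\sigma$, so $\lfp G^\sigma\leq\lfp G$. The reverse inequality holds because
$G^\sigma\geq G$.

\paragraph{Step 4: the least fixed point, for \MAX.}
The difficulty is that $G$ need not be continuous at infinite arguments. Choose a
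memoriless $\sigma$ for which
\[
 U=\{s\mid\Koz{\phi}^\sigma(s)=\infty\}
\]
has as many elements as possible. Let $e_U$ be $\infty$ on $U$ and $0$ elsewhere.
For $N\geq2$ let $v_N$ be the fixed point of the monotone contraction
\[
 Y\;\mapsto\;N\sqcap G\bigl(e_U\sqcup(1-1/N)Y\bigr)
\]
of $[0,N]^S$. The $v_N$ increase to a limit $v$.

Some one $\sigma'$ attains $G$ at $e_U\sqcup(1-1/N)v_N$ for infinitely many $N$.
For those $N$, $v_N$ is also the fixed point of the contraction built from
$G^{\sigma'}$, and so is the limit of its iterates from $0$. Therefore
\begin{equation}\label{vprime}
 v\;\leq\;\lfp Y\cdot\,G^{\sigma'}(e_U\sqcup Y)\;=\;\Koz{\phi'}^{\sigma'}.
\end{equation}
Here $\phi'=(\eta X\cdot\psi[\mathsf E(X)/X])$. The new connective $\mathsf E$ pays
$\infty$ and halts at states in $U$, and elsewhere just passes to its argument.

We now combine $\sigma$ and $\sigma'$. Ignoring colours, the games of $\phi$ have
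finitely many positions, because each formula reached is a subformula of $\phi$
with its variables replaced by the fixed-point formulae that bind them. In
particular, the position at a round is determined by the connective and the state.
Let $D$ be the set of positions whose value under $\sigma$ is infinite. Let
$\sigma''$ follow $\sigma$ at positions in $D$, and $\sigma'$ elsewhere.

We claim that a tree $T$ which starts in $D$, and in which \MAX\ follows
$\sigma''$, has infinite payoff. Suppose not. By Thm.~\ref{main} there is a finite
$C$ such that, from every position outside $D$, \MIN\ can hold $\sigma$ to payoff
at most $C$. Cut $T$ at the first nodes outside $D$, and continue from them with
such trees. In the resulting tree \MAX\ follows $\sigma$ throughout. It has no
$\nu$-path, and its payoff is at most $\Pay(T)+C$. This contradicts the definition
of $D$, and proves the claim.

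It follows that a tree of finite payoff for $\sigma''$, starting at any
$(\phi,s)$, has no node in $D$. In such a tree \MAX\ follows $\sigma'$, and no
position $(\phi,s')$ with $s'\in U$ occurs. Inserting the trivial $\mathsf E$-steps
turns it into a tree for $\phi'$ and $\sigma'$ with the same payoff. So by
Thm.~\ref{main} and (\ref{vprime}),
\[
 v\;\leq\;\Koz{\phi'}^{\sigma'}\;\leq\;\Koz{\phi}^{\sigma''}.
\]

The claim also shows that $\Koz{\phi}^{\sigma''}$ is infinite on $U$. By the choice
of $\sigma$ it is finite outside $U$, and hence so is $v$. Thus there are real
numbers $\delta_N\to0$ with
\[
 v\;\leq\;\bigl(e_U\sqcup(1-1/N)v_N\bigr)+\delta_N~.
\]
Non-expansiveness gives $N\sqcap G(v)\leq v_N+\delta_N$, and in the limit
$G(v)\leq v$. We conclude that
\[
 \Koz{\phi}\;=\;\lfp G\;\leq\;v\;\leq\;\Koz{\phi}^{\sigma''}\;\leq\;\Koz{\phi}~,
\]
so $\sigma''$ is the strategy required. \qed
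\end{proof}

\end{document}
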